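\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[A short proof of boundary stabilization for focusing NLKG]{A short proof of boundary stabilization for the radial focusing Klein--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger and Xiang proved that the unstable equilibrium $u\equiv1$ of the radial cubic focusing Klein--Gordon equation on a ball in $\R^3$ can be stabilized exponentially by a finite dimensional boundary control with compact support in time. We give a short proof with effectively computable constants. The problem is reduced to one division of scalar holomorphic functions: the remainder gives the control, and the Paley--Wiener theorem gives the decay. The proof yields every rate below the sharp threshold, and it removes the exceptional radii and damping coefficients of the original statement.
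\end{abstract}

\subjclass[2020]{35L71, 35B40, 93D15}
\keywords{Klein--Gordon equation, focusing, boundary stabilization}
\maketitle

\section{Introduction}

We study radial solutions of the focusing Klein--Gordon equation on the ball $\Omega\subset\R^3$ of radius $R=L/\sqrt2$, with a damped and controlled boundary:
\begin{equation}\label{eq:KG}
\begin{cases}
\Box u+u-u^3=0 & \text{in }\Omega,\\
u_t+au_\nu=b(t) & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Box=\partial_t^2-\Delta$ and $a\in(0,1)$. For $b=0$ the constant $u\equiv1$ is an unstable static solution. The problem is to choose the real function $b$ so that a given nearby solution converges to it exponentially.

\subsection{Damping and stabilization of the focusing equation}

For the free wave equation, boundary damping alone makes the energy decay exponentially under geometric conditions; see Lagnese \cite{Lag} and Bardos--Lebeau--Rauch \cite{BLR}. Near $u\equiv1$ the linearized energy of \eqref{eq:KG} is indefinite, and finitely many modes escape the damping. Acting on such modes separately is a classical strategy \cite{Tri}. It has been used for nonlinear waves by Coron--Tr\'elat \cite{CT} and Ammari--Duyckaerts--Shirikyan \cite{ADS}. For one dimensional hyperbolic systems, the decay rate up to finitely many modes was identified by Neves--Ribeiro--Lopes \cite{NRL} through a compactness argument.

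The stabilization of \eqref{eq:KG} is due to Krieger and Xiang \cite{KX}, whose proof is the only one we know. They take a Fourier transform in time and choose the control so as to cancel the poles of the resolvent, which they require to be simple. They then expand the Green function at high frequency and invert the transform term by term, using oscillatory integrals and the Hilbert transform.

We keep their idea of cancelling poles, their cut-off in time, and their passage from the linear estimate to the nonlinear and closed-loop results. The linear estimate, which occupies most of \cite{KX}, becomes short after three changes.
\begin{itemize}
\item We solve the transformed equation outwards from the centre of the ball. All poles then come from one scalar quotient $(G+\hat b)/D$, with $D$ explicit. Neither the Green function nor the theory of holomorphic operator families is needed.
\item We take $b=Q(\partial_t)\varphi$, where $\varphi$ is a fixed bump function and $Q$ is an interpolation polynomial. The multiplicities of the zeros of $D$ then play no role.
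\item We estimate the solution first in $L^2$ in time. For this a lower bound on $|D|$ suffices, and the energy inequality turns the result into a pointwise bound. This replaces Sections 3.2, 3.4, 3.5 and Appendix B of the arXiv version of \cite{KX}.
\end{itemize}
Each device is classical. The second combines Hermite's formula \cite{Her} with a smooth version of the impulsive controls of finite dimensional theory. The third is the mechanism behind the theorems of Datko \cite{Dat} and Gearhart--Pr\"uss \cite{Gea,Pru}, and it appears in \cite{Lag}. We use none of these theorems, and no result of \cite{KX}.

\subsection{The main results}

Write $u[t]=(u(t),u_t(t))$, and let $\cH=H^1_{rad}(\Omega)\times L^2_{rad}(\Omega)$ with the norm
\[
\|(w,v)\|^2=\int_\Omega\big(|\nabla w|^2+|w|^2+|v|^2\big)\,dx .
\]
The threshold rate is
\begin{equation}\label{eq:threshold}
\beta_\infty:=\frac{\sqrt2}{2L}\log\frac{1+a}{1-a},\qquad\text{that is,}\qquad \tanh(R\beta_\infty)=a .
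\end{equation}
The first statement, from \cite{KX}, shows that a control is needed.

\begin{theorem}\label{thm:unstable}
For all $L>0$ and $a\in(0,1)$, the linearization of \eqref{eq:KG} at $u\equiv1$ with $b=0$ has a nonzero radial solution $e^{\lambda t}W(x)$ with $\lambda>0$.
\end{theorem}

The main result is open-loop stabilization.

\begin{theorem}\label{thm:open}
Let $L>0$, $a\in(0,1)$ and $0<\beta<\beta_\infty$. There are effectively computable constants $C_\beta,\eps_\beta>0$ and $N\in\mathbb N$, real functions $b_1,\dots,b_N\in C_c^\infty((2,4))$, and real Lipschitz functions $\tilde l_1,\dots,\tilde l_N$ on the ball
\[
\{(u_0,v_0)\in\cH:\ \|(u_0-1,v_0)\|\le\eps_\beta\}
\]
with the following property. For $(u_0,v_0)$ in this ball and $b=\sum_k\tilde l_k(u_0,v_0)b_k$, problem \eqref{eq:KG} has a unique solution $u[\cdot]\in C([0,\infty);\cH)$ with $u[0]=(u_0,v_0)$, and
\begin{gather*}
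\sum_{k=1}^N|\tilde l_k(u_0,v_0)|\le 2C_\beta\|(u_0-1,v_0)\|,\\
\|u[t]-(1,0)\|\le 2C_\beta e^{-\beta t}\|(u_0-1,v_0)\|\qquad\text{for all }t\ge0 .
\end{gather*}
\end{theorem}

\begin{remark}
In \cite{KX} it is assumed that $L\ne\tan L$. The conclusion is obtained there for some rate $\beta_*>0$, and for all $\beta<\beta_\infty$ when $a$ avoids a null set $\mathcal A(L)$. Theorem \ref{thm:open} contains both assertions and needs neither restriction.
\end{remark}

As in \cite{KX}, recomputing the coefficients periodically gives a feedback law.

\begin{theorem}\label{thm:closed}
In the setting of Theorem \ref{thm:open}, let $0<\eps_0<\beta$. There are effectively computable $T,\tilde C,\tilde\eps>0$ such that, for every $s\in\R$ and every initial state with $\|u[s]-(1,0)\|\le\tilde\eps$, problem \eqref{eq:KG} with
\[
b(t)=\sum_{k=1}^N l_k(t)\,b_k\big(t-T\lfloor t/T\rfloor\big),\qquad
l_k(t)=\tilde l_k\big(u[\max\{s,T\lfloor t/T\rfloor\}]\big),
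\]
has a unique solution on $[s,\infty)$, and
\[
\|u[t]-(1,0)\|+\sum_{k=1}^N|l_k(t)|\le\tilde Ce^{-(\beta-\eps_0)(t-s)}\|u[s]-(1,0)\|\qquad\text{for all }t\ge s .
\]
\end{theorem}

Section \ref{sec:linear} reduces the linear problem to a scalar equation, and Section \ref{sec:stab} stabilizes it. Theorems \ref{thm:open} and \ref{thm:closed} follow in Sections \ref{sec:open} and \ref{sec:closed}. Section \ref{sec:comments} shows that $\beta_\infty$ is sharp.

Throughout, $r=|x|$, the norm of $L^2(\Omega)$ is $\|\cdot\|_2$, and $|l|=\sum_k|l_k|$. Constants implied by $\lesssim$ depend only on $L,a,\beta$. Spaces are complexified when necessary.

\section{The inhomogeneous linear problem}\label{sec:linear}

For $u=1+w$ the equation becomes $\Box w-2w=3w^2+w^3$. We therefore consider
\begin{equation}\label{eq:lin}
\Box w-2w=h\ \text{ in }\Omega,\qquad w_t+aw_\nu=g(t)\ \text{ on }\partial\Omega,\qquad w[0]=\xi .
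\end{equation}
A solution is a function with $w[\cdot]\in C([0,\infty);\cH)$ and $w[0]=\xi$ such that, for all $\eta\in H^1_{rad}(\Omega)$,
\begin{equation}\label{eq:weak}
\frac{d}{dt}\Big(\int_\Omega w_t\eta+\frac1a\int_{\partial\Omega}w\eta\Big)+\int_\Omega(\nabla w\cdot\nabla\eta-2w\eta)=\int_\Omega h\eta+\frac1a\int_{\partial\Omega}g\eta .
\end{equation}
Here and in \eqref{eq:energy}, $d/dt$ is taken in the sense of distributions.

\subsection{The energy inequality}

The next lemma is standard. Its proof shows that solutions are limits of strong solutions, so they agree with the solutions by transposition used in \cite{KX}.

\begin{lemma}\label{lem:energy}
For $\xi\in\cH$, $h\in L^2_{loc}([0,\infty);L^2_{rad})$ and $g\in L^2_{loc}([0,\infty))$, problem \eqref{eq:lin} has a unique solution, and
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|w[t]\|^2\le4\|w[t]\|^2+\|h(t)\|_2^2+\frac{2\pi R^2}{a}|g(t)|^2 .
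\end{equation}
\end{lemma}

\begin{proof}
For a real strong solution, with values in $H^2\times H^1$, the left side equals
\[
2\int_\Omega(3w+h)w_t+\frac2a\int_{\partial\Omega}(g-w_t)w_t ,
\]
and \eqref{eq:energy} follows from $(g-w_t)w_t\le g^2/4$. Let $A(w,v)=(v,\Delta w+2w)$, defined on radial pairs in $H^2\times H^1$ with $v+aw_\nu=0$ on $\partial\Omega$. The same computation shows that $A-2$ is dissipative. Moreover $3-A$ is onto, since inverting it is the coercive Robin problem with $-\Delta w+7w$ and $3w+aw_\nu$ prescribed. By the Lumer--Phillips theorem, $A$ generates a semigroup.

After subtracting $g(t)(r^2-R^2)/(2aR)$, we obtain strong solutions for $\xi$ in the domain of $A$, $h\in C^1([0,\infty);L^2_{rad})$ and $g\in C_c^\infty((0,\infty))$. General data follow by density and \eqref{eq:energy}. Finally, if $w$ is a solution with zero data, then $\int_0^tw$ is a strong solution with zero data, so $w=0$.
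\end{proof}

\subsection{Reduction to a scalar equation}

Let $\hat f(\lambda)=\int_0^\infty e^{-\lambda t}f(t)\,dt$, where $\lambda=\sigma+i\tau$. When $\xi=0$ and the transforms converge absolutely, \eqref{eq:weak} says that $W=\hat w(\lambda)$ is a weak solution of
\[
-\Delta W+(\lambda^2-2)W=\hat h(\lambda)\ \text{ in }\Omega,\qquad \lambda W+aW_\nu=\hat g(\lambda)\ \text{ on }\partial\Omega .
\]
Hence $W\in H^2(\Omega)\subset L^\infty(\Omega)$, and $\psi=rW$ satisfies
\[
\psi''=(\lambda^2-2)\psi-r\hat h,\qquad\psi(0)=0,\qquad
B_\lambda\psi:=\Big(\lambda-\frac aR\Big)\psi(R)+a\psi'(R)=R\hat g .
\]
With $\kappa^2=\lambda^2-2$, define the following entire functions of $\lambda$:
\[
S_\lambda(r)=\frac{\sinh\kappa r}{\kappa},\qquad D(\lambda)=B_\lambda S_\lambda,\qquad
(V_\lambda f)(r)=\int_0^rS_\lambda(r-y)\,yf(y)\,dy .
\]
Variation of constants from $r=0$, with $Y=\psi'(0)$, gives
\begin{equation}\label{eq:scalar}
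rW=YS_\lambda-V_\lambda\hat h,\qquad D(\lambda)\,Y=R\hat g+B_\lambda V_\lambda\hat h .
\end{equation}
If $D(\lambda)=0$, then $e^{\lambda t}S_\lambda(r)/r$ is a smooth nonzero solution of \eqref{eq:lin} with $h=g=0$. By \eqref{eq:energy} it grows at most like $e^{2t}$, so
\begin{equation}\label{eq:nozero}
D(\lambda)\ne0\qquad\text{for }\Re\lambda>2 .
\end{equation}

To return to the time variable we use the Paley--Wiener theorem \cite[Section 1.8]{ABHN}. It states that a Hilbert space valued holomorphic function $F$ on $\{\Re\lambda>-\gamma\}$ has the form $\hat f$ with $e^{\gamma t}f\in L^2(0,\infty)$ if and only if the left side below is finite, and that in this case
\begin{equation}\label{eq:PW}
\sup_{\sigma>-\gamma}\int_\R\|F(\sigma+i\tau)\|^2\,d\tau=2\pi\int_0^\infty e^{2\gamma t}\|f(t)\|^2\,dt .
\end{equation}

\section{Stabilization of the linearized equation}\label{sec:stab}

The nonlinearity vanishes to second order, so it suffices to treat sources that decay twice as fast as the solution.

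\begin{theorem}\label{thm:linear}
Let $0<\beta<\beta_\infty$. There are effectively computable $\gamma\in[\beta,\beta_\infty)$, $N\in\mathbb N$ and $C_\beta\ge1$, and a real $\varphi\in C_c^\infty((2,4))$, with the following property. To all real $\xi\in\cH$ and $h\in C([0,\infty);L^2_{rad})$ with
\[
M:=\|\xi\|+\sup_{t\ge0}e^{2\gamma t}\|h(t)\|_2<\infty
\]
one can assign $l=l(\xi,h)\in\R^N$, linearly, so that the solution of \eqref{eq:lin} with $g=\sum_{k=1}^Nl_k\varphi^{(k-1)}$ satisfies
\[
|l|+\sup_{t\ge0}e^{\gamma t}\|w[t]\|\le C_\beta M .
\]
\end{theorem}

\subsection{Spectral properties}

\begin{lemma}\label{lem:D}
There are $\gamma\in[\beta,\beta_\infty)$, $\Lambda\ge2$ and $m>0$ such that, for the strip $\Sigma=\{-\gamma\le\Re\lambda\le3\}$ and the rectangle $K=\{\lambda\in\Sigma:|\Im\lambda|\le\Lambda\}$,
\begin{alignat}{2}
|\lambda S_\lambda(r)|+|S_\lambda'(r)|&\lesssim1&\qquad&\text{for }\lambda\in\Sigma,\ 0\le r\le R,\label{eq:S}\\
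|D(\lambda)|&\ge m&&\text{for }\lambda\in\Sigma\setminus\operatorname{int}K.\label{eq:Dlow}
\end{alignat}
\end{lemma}

\begin{proof}
Let $|\lambda|\ge2$, and choose the sign of $\kappa$ so that $|\lambda+\kappa|\ge|\lambda|$. Since $\lambda^2-\kappa^2=2$, we have $|\lambda-\kappa|\le2/|\lambda|$. Thus, in any fixed vertical strip,
\[
\lambda S_\lambda(r)=\sinh\lambda r+O(|\lambda|^{-1}),\qquad S'_\lambda(r)=\cosh\lambda r+O(|\lambda|^{-1}).
\]
This proves \eqref{eq:S}, the range $|\lambda|\le2$ being clear. By \eqref{eq:threshold} it also gives
\begin{equation}\label{eq:Dasym}
D(\lambda)=\sinh\lambda R+a\cosh\lambda R+O(|\lambda|^{-1})
=\sqrt{1-a^2}\,\sinh\big(R(\lambda+\beta_\infty)\big)+O(|\lambda|^{-1}).
\end{equation}
Put $\beta'=(\beta+\beta_\infty)/2$. Since $|\sinh\zeta|\ge\sinh\Re\zeta$, there is an explicit $\Lambda\ge2$ such that
\[
|D(\lambda)|\ge m_0:=\tfrac12\sqrt{1-a^2}\,\sinh\big(R(\beta_\infty-\beta')\big)
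\quad\text{for }-\beta'\le\Re\lambda\le3,\ |\Im\lambda|\ge\Lambda .
\]
So $D$ has finitely many zeros with $-\beta'\le\Re\lambda\le3$. Choose $\gamma\in[\beta,\beta']$ such that none has real part $-\gamma$. By \eqref{eq:nozero} none has real part $3$. Any positive $m\le\min\{m_0,\min_{\partial K}|D|\}$ will do.
\end{proof}

\subsection{Instability: proof of Theorem \ref{thm:unstable}}

This subsection is not used later. For $0\le\lambda<\sqrt2$ put $\theta=R\sqrt{2-\lambda^2}\in(0,L]$. Then
\[
D(\lambda)=(R\lambda-a)\frac{\sin\theta}{\theta}+a\cos\theta,\qquad\text{and}\qquad D(\sqrt2)=L>0 .
\]
If $L\le\pi$, then $D(0)=-\frac aL\int_0^Ly\sin y\,dy<0$. If $L>\pi$, then $D=-a<0$ at the point where $\theta=\pi$. In both cases $D$ has a zero $\lambda\in(0,\sqrt2)$, and $e^{\lambda t}S_\lambda(r)/r$ is the required solution.\qed

\subsection{Construction of the control}

Let $N$ be the number of zeros of $D$ in $K$, counted with multiplicity. Fix a smooth $\varphi\ge0$ of integral one, supported in $\{|t-3|\le1/\Lambda\}\subset(2,4)$. For $\lambda=\sigma+i\tau\in K$,
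\begin{equation}\label{eq:bump}
|\hat\varphi(\lambda)|\ge\Re\big(e^{3i\tau}\hat\varphi(\lambda)\big)=\int e^{-\sigma t}\cos\big(\tau(t-3)\big)\varphi(t)\,dt\ge e^{-12}\cos1 .
\end{equation}

\begin{lemma}\label{lem:division}
For every $G$ holomorphic near $K$ there is a polynomial $Q(\lambda)=\sum_{k=1}^Nl_k\lambda^{k-1}$, depending linearly on $G$, such that $(G+Q\hat\varphi)/D$ has no pole in $K$ and $|l|\lesssim\max_K|G|$. If $G(\bar\lambda)=\overline{G(\lambda)}$, then $l\in\R^N$.
\end{lemma}

\begin{proof}
Let $P$ be the monic polynomial of degree $N$ whose zeros are those of $D$ in $K$. By \eqref{eq:bump}, $f=-G/\hat\varphi$ is holomorphic near $K$. Hermite's formula
\[
Q(\lambda)=\frac1{2\pi i}\oint_{\partial K}\frac{f(\zeta)}{P(\zeta)}\,\frac{P(\zeta)-P(\lambda)}{\zeta-\lambda}\,d\zeta
\]
defines a polynomial of degree less than $N$, with coefficients $O(\max_K|G|)$. By Cauchy's formula,
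\[
\frac{f(\lambda)-Q(\lambda)}{P(\lambda)}=\frac1{2\pi i}\oint_{\partial K}\frac{f(\zeta)\,d\zeta}{P(\zeta)(\zeta-\lambda)}
\]
is holomorphic inside $K$. Hence so is $(G+Q\hat\varphi)/D=\hat\varphi\,(Q-f)/D$. Finally, $K$ is symmetric about the real axis, and $D$, $P$, $\hat\varphi$ commute with complex conjugation. If $G$ does too, then so does $Q$.
\end{proof}

\subsection{Energy estimates: proof of Theorem \ref{thm:linear}}

\emph{Step 1: removing the initial data.} Let $w^0$ solve \eqref{eq:lin} with initial state $\xi$ and $h=g=0$. Fix a smooth real $\chi(t)$, equal to $1$ near $t=0$ and to $0$ for $t\ge1$. Then $w$ solves \eqref{eq:lin} with $g=b$ if and only if $z=w-\chi w^0$ solves it with zero initial state, source $h_0$ and boundary datum $g_0+b$, where
\[
h_0=h-2\chi'w^0_t-\chi''w^0,\qquad g_0=-\chi'\,w^0|_{r=R}.
\]
By Lemma \ref{lem:energy} and the trace inequality,
\begin{equation}\label{eq:data}
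\|(\chi w^0)[t]\|+\|h_0(t)\|_2+|g_0(t)|\lesssim Me^{-2\gamma t}.
\end{equation}
It therefore suffices to estimate $z$.

\smallskip
\emph{Step 2: choosing $b$.} By \eqref{eq:data}, $\hat h_0$ and $\hat g_0$ are holomorphic for $\Re\lambda>-2\gamma$. So is
\[
G(\lambda):=\hat g_0(\lambda)+R^{-1}B_\lambda V_\lambda\hat h_0(\lambda),
\]
which is linear in $(\xi,h)$ and commutes with conjugation. On $\Sigma$, \eqref{eq:S} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:G}
\max_{[0,R]}\big(|\lambda V_\lambda\hat h_0|+|(V_\lambda\hat h_0)'|\big)\lesssim\|\hat h_0\|_2,
\qquad\text{hence}\qquad|G|\lesssim\|\hat h_0\|_2+|\hat g_0|\lesssim M .
\end{equation}
Take $Q$ and $l\in\R^N$ from Lemma \ref{lem:division}, and set $b=Q(\partial_t)\varphi=\sum_kl_k\varphi^{(k-1)}$. Then $\hat b=Q\hat\varphi$, $|l|\lesssim M$ and $|b(t)|\lesssim Me^{-2\gamma t}$. By \eqref{eq:nozero} and \eqref{eq:Dlow}, all zeros of $D$ with $\Re\lambda\ge-\gamma$ lie inside $K$. Therefore
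\[
Y:=R\,(G+\hat b)/D
\]
is holomorphic near the half-plane $\{\Re\lambda\ge-\gamma\}$. On $\Sigma\setminus\operatorname{int}K$ we have $|Y|\lesssim|G|+|\hat b|$ by \eqref{eq:Dlow}. In particular $|Y|\lesssim M$ on $\partial K$, and so on $K$ by the maximum principle.

\smallskip
\emph{Step 3: decay in $L^2$ in time.} For $\Re\lambda>-\gamma$ define
\[
W=\frac{YS_\lambda-V_\lambda\hat h_0}{r},\qquad F(\lambda)=(W,\lambda W).
\]
If $\psi\in C^1[0,R]$ and $\psi(0)=0$, then $|r(\psi/r)'|=|\psi'-\psi/r|\le2\max|\psi'|$, and consequently
\[
\|(\psi/r,\lambda\psi/r)\|\lesssim\max_{[0,R]}\big(|\psi'|+|\lambda\psi|\big).
\]
Thus $F$ is holomorphic with values in $\cH$. By \eqref{eq:S} and Step 2,
\begin{equation}\label{eq:F}
\|F\|\lesssim|Y|+\|\hat h_0\|_2\lesssim\|\hat h_0\|_2+|\hat g_0|+|\hat b|+M\mathbf 1_K\qquad\text{for }-\gamma<\Re\lambda\le3 .
\end{equation}
On the other hand, $\|z[t]\|\lesssim Me^{2t}$ by \eqref{eq:energy}. So \eqref{eq:scalar} and \eqref{eq:nozero} show that $F$ is the Laplace transform of $z[\cdot]$ for $\Re\lambda>2$. Apply Plancherel's theorem to $h_0$, $g_0$, $b$ in \eqref{eq:F} when $\sigma\le3$, and to $z[\cdot]$ when $\sigma\ge3$. This gives
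\[
\int_\R\|F(\sigma+i\tau)\|^2\,d\tau\lesssim M^2\qquad\text{for all }\sigma>-\gamma .
\]
By \eqref{eq:PW} and the injectivity of the Laplace transform, $\int_0^\infty e^{2\gamma t}\|z[t]\|^2\,dt\lesssim M^2$.

\smallskip
\emph{Step 4: pointwise decay.} By \eqref{eq:energy},
\[
\frac{d}{dt}\big(e^{2\gamma t}\|z[t]\|^2\big)\lesssim e^{2\gamma t}\big(\|z[t]\|^2+\|h_0(t)\|_2^2+|g_0(t)+b(t)|^2\big).
\]
The right side has integral $O(M^2)$ over $(0,\infty)$, and $z[0]=0$. Hence $e^{\gamma t}\|z[t]\|\lesssim M$, which proves the estimate of the theorem.

\smallskip
\emph{Step 5: the constants are effective.} The numbers $m_0$ and $\Lambda$ are explicit, as are $D$ and a bound for $D'$ on $K$. For given $\gamma$ one can therefore compute $\min_{\partial K}|D|$ to any accuracy. This minimum is positive for all but finitely many $\gamma\in[\beta,\beta']$. Testing the first $n$ rationals of $(\beta,\beta')$ to accuracy $1/n$, for $n=1,2,\dots$, thus produces $\gamma$ and $m$ in finitely many steps. Then $N=\frac1{2\pi i}\oint_{\partial K}D'/D$.

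The zeros of $P$ lie in $K$, at distance at least $d=m/\max_K|D'|$ from $\partial K$. So $|P|\ge d^N$ on $\partial K$, and the coefficients of $P$ are bounded by $(1+\max_K|\lambda|)^N$. This makes the constant in Lemma \ref{lem:division} explicit. All other constants are explicit in terms of these, the trace constant of the ball, and the cut-offs $\chi$ and $\varphi$.\qed

\section{Open-loop stabilization: proof of Theorem \ref{thm:open}}\label{sec:open}

Take $\gamma$, $N$, $C_\beta$, $\varphi$ from Theorem \ref{thm:linear}, and let $b_k=\varphi^{(k-1)}$. By H\"older's inequality and the embedding $H^1(\Omega)\subset L^6(\Omega)$, the map $\cN(w)=3w^2+w^3$ is Lipschitz from bounded sets of $H^1$ to $L^2$. Uniqueness for \eqref{eq:KG} then follows from \eqref{eq:energy} and Gronwall's lemma. On the unit ball of $H^1$ we have more precisely, with an explicit $c_0=c_0(R)$,
\begin{equation}\label{eq:N}
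\|\cN(w_1)-\cN(w_2)\|_2\le c_0\big(\|w_1\|_{H^1}+\|w_2\|_{H^1}\big)\|w_1-w_2\|_{H^1}.
\end{equation}
Set $\rho=\min\{1,(4c_0C_\beta)^{-1}\}$ and $\eps_\beta=\rho/(2C_\beta)$. Let $\cX$ be the complete metric space of real $w$ with
\[
w[\cdot]\in C([0,\infty);\cH),\qquad\|w\|_\cX:=\sup_{t\ge0}e^{\gamma t}\|w[t]\|\le\rho .
\]
For $\|\xi\|\le\eps_\beta$ and $w\in\cX$, let $\mathcal T_\xi w$ be the controlled solution that Theorem \ref{thm:linear} assigns to $(\xi,\cN(w))$. By linearity and \eqref{eq:N},
\begin{equation}\label{eq:contract}
\big|l(\xi_1,\cN(w_1))-l(\xi_2,\cN(w_2))\big|+\|\mathcal T_{\xi_1}w_1-\mathcal T_{\xi_2}w_2\|_\cX
\le C_\beta\|\xi_1-\xi_2\|+\tfrac12\|w_1-w_2\|_\cX .
\end{equation}
Taking $(\xi_2,w_2)=(0,0)$ shows that $\mathcal T_\xi$ maps $\cX$ to itself. Taking $\xi_1=\xi_2$ shows that it is a contraction. Let $w_\xi$ be its fixed point, and for $\xi=(u_0-1,v_0)$ put $\tilde l(u_0,v_0)=l(\xi,\cN(w_\xi))$. Then $u=1+w_\xi$ solves \eqref{eq:KG} with $b=\sum_k\tilde l_k(u_0,v_0)b_k$.

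Applied to two fixed points, \eqref{eq:contract} shows that $\tilde l$ and $w_\xi$ are $2C_\beta$-Lipschitz functions of $\xi$. Both vanish at $\xi=0$. Since $\gamma\ge\beta$, the two estimates of the theorem follow.\qed

\section{Closed-loop stabilization: proof of Theorem \ref{thm:closed}}\label{sec:closed}

Choose $T\ge4$ with $2C_\beta\le e^{\eps_0T}$. Let $w=u-1$ and $\delta=\|w[s]\|\le\eps_\beta$, and let $t_0<t_1<\cdots$ be the multiples of $T$ in $[s,\infty)$. Between consecutive sampling times the control is a given function, so Lemma \ref{lem:energy} and Picard iteration give a unique solution for as long as its norm stays bounded.

On $[s,t_0]$ we have $|b|\lesssim\delta$. While $\|w[t]\|\le1$ on this interval, \eqref{eq:energy}, \eqref{eq:N} and Gronwall's lemma give $\|w[t]\|\le C_1\delta$, with an explicit $C_1\ge1$ independent of $s$. If $\delta\le\tilde\eps:=\min\{\frac12,\eps_\beta\}/C_1$, the solution therefore reaches $t_0$, and $\|w[t_0]\|\le C_1\delta\le\eps_\beta$.

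By induction, Theorem \ref{thm:open} now applies on each $[t_n,t_{n+1}]$. It gives
\[
\|w[t_{n+1}]\|\le e^{-(\beta-\eps_0)T}\|w[t_n]\|,\qquad
\|w[t]\|+|l(t)|\le4C_\beta\|w[t_n]\|\quad\text{for }t_n\le t<t_{n+1}.
\]
The theorem follows with $\tilde C=4C_\beta C_1e^{2\beta T}$.\qed

\section{Further comments}\label{sec:comments}

In \cite{KX} the sharpness of $\beta_\infty$ is inferred from the position of the spectrum. Here is a proof that the conclusion of Theorem \ref{thm:open} fails for every $\beta>\beta_\infty$. Suppose that it holds, fix $\xi\in\cH$, and apply it to the data $(1,0)+\eps\xi$. Along a sequence $\eps\to0$ the bounded vectors $\tilde l/\eps$ converge, while $\|\cN(w)\|_2/\eps=O(\eps)$. By Lemma \ref{lem:energy}, $w/\eps$ tends to a solution of \eqref{eq:lin} with $h=0$ and $g\in\operatorname{span}\{b_k\}$, and this solution is $O(e^{-\beta t})$. By linearity such a control also exists for complex $\xi$.

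By \eqref{eq:Dasym} and Rouch\'e's theorem, $D$ has zeros $-\beta_\infty+i\pi n/R+o(1)$ as $n\to\infty$. Take $N+1$ distinct zeros $\lambda_j$ with $\Re\lambda_j>-\beta$. The controls attached to the initial states of the modes $e^{\lambda_jt}S_{\lambda_j}(r)/r$ are linearly dependent. Hence a nontrivial combination of these modes is $O(e^{-\beta t})$. This is impossible, because its Laplace transform has a pole at some $\lambda_j$.

The interval $(2,4)$ can be replaced by any open interval in $(0,\infty)$, with the same $N$, by translating and narrowing $\varphi$. Radial symmetry, in contrast, is essential to our proof, since it is what makes \eqref{eq:scalar} a scalar equation. We make no claim about nonradial data or about the endpoint $\beta=\beta_\infty$.

\end{document}
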